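\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Shared Randomness and Uniform Equilibrium\\ in Three-Player Games with One-Sided Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a repeated game with lack of information on one side, every player but one knows the state of nature. Such games have a uniform equilibrium when there are two players, or at least four. For three players, Renault (2001) proved existence with two states, and the general case has remained open. We settle it. The answer depends on whether the two informed players can randomize together in secret.
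\begin{itemize}
\item If the informed players share a finite private random variable, a uniform equilibrium exists for every number of states. We assemble it from auxiliary games in which the players' utilities are taken from different states.
\item Without shared randomness, existence fails. We construct a game with four states and perfect monitoring that has no uniform $\varepsilon$-equilibrium for some $\varepsilon>0$. Public randomization and public messages do not restore existence.
\item Consequently, three is the only number of players for which lack of information on one side does not guarantee a uniform equilibrium.
\end{itemize}
\end{abstract}

\section{Introduction}

Two firms know the true condition of their market. They deal repeatedly with a regulator, who does not know it and sees only what they do. Their conduct earns them money and also informs the regulator, and the firms may disagree about how much the regulator should learn. If their actions point to different conclusions, the regulator cannot tell which firm is misleading it. Is there always a way for all three to behave from which nobody gains by departing in the long run?

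This is the existence problem for \emph{uniform equilibrium} in repeated games with lack of information on one side. With one informed player, Simon, Spie\.z and Toru\'nczyk~\cite{SST} proved existence. With three or more informed players, a majority vote reveals the state and existence is easy. With exactly two, Renault~\cite{Renault01} proved existence for two states, and showed that the two kinds of equilibria he used can both be absent when there are more. Whether an equilibrium always exists is listed as an open problem in his survey~\cite{Renault18}.

We first show that an equilibrium always exists if the informed players share private randomness (Theorem~\ref{thm:shared}). Our main result is that it need not exist otherwise (Theorem~\ref{thm:main}). The counterexample has four states and two actions for each informed player, and it excludes approximate equilibria as well as exact ones. This determines the numbers of players for which existence always holds (Corollary~\ref{cor:count}).

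\subsection{Context \& Related Work}

\paragraph{One informed player.}
The model is due to Aumann, Maschler and Stearns~\cite{AM}, and punishing an informed player in it relies on approachability~\cite{Blackwell}. Hart~\cite{Hart} characterized the two-player equilibrium payoffs, and Forges~\cite{Forges} studied correlated equilibria. Existence was proved by Sorin~\cite{Sorin} for two states and in~\cite{SST} in general.

\paragraph{Two informed players.}
Equilibria can fail to exist when two players hold \emph{different} private information~\cite{AM,Koren}. In our setting the informed players know exactly the same thing, and the closest earlier work is~\cite{Renault01}. When their reports conflict, both must be punished at once. This constraint appears in~\cite{Renault01}, and under the name \emph{joint rationality} in~\cite{HL,HLT}. We use it in both of our theorems. By Theorem~\ref{thm:shared}, it cannot by itself prevent existence.

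\paragraph{Auxiliary games and independent play.}
Our focus on shared randomness follows the work of Collina, Fullerton, Liu and Weinberg~\cite{CFLW} on learners who cannot share randomness. Extending response-based approachability~\cite{BS}, they replace one player's utility by an auxiliary utility that measures the discrepancy between two distributions of play. An equilibrium of the resulting game is a product distribution that satisfies a directional inequality. Summing these inequalities controls the squared discrepancy.

Two of our arguments have features in common with theirs. In Section~\ref{sec:shared}, games with substituted utilities supply the outcomes from which an equilibrium is built. In Section~\ref{sec:nonexistence}, we build a discrepancy into the game itself. The uninformed player is paid to announce his posterior, and the informed players are paid according to the gap between the laws of play in two states. Their equilibrium conditions become directional inequalities, and because they randomize independently, these inequalities add up to a square.

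\paragraph{Other borrowed tools.}
The factorization of the law of a public history is the rectangle property of communication complexity~\cite{BJKS}, and its factors are realization plans~\cite{vS}. The max--min argument in Lemma~\ref{lem:grid} is the familiar one for tight game forms~\cite{Gurvich}.

\paragraph{Key Takeaways.}
Two players with identical information may be unable to reveal part of it in equilibrium, and also unable to reveal all of it or none of it. A secret lottery removes the difficulty, while a public one does not. Our example belongs to an explicit two-parameter family, but the proof uses compactness and gives no numerical values for the parameters. We do not decide the case of exactly three states.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Game and repeated-play model.}
Player $0$ is \emph{uninformed}, and players $1$ and $2$ are \emph{informed}. There is a finite set $K$ of states, with a prior $p^0$ of full support. Player $j$ has a finite action set $I_j$, where $|I_1|,|I_2|\ge2$. Her utility in state $s$ is $u_j^s:I\to\mathbb R$, where $I=I_0\times I_1\times I_2$, extended linearly to $\Delta(I)$.

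The state is drawn once and told to players $1$ and $2$. At every stage the players choose actions simultaneously, and the actions are made public. Payoffs are not announced. We write $\lambda$ for the behavior strategy of player $0$, and $\sigma_s,\tau_s$ for those of players $1$ and $2$ in state $s$. For a real number $r$, let $r_+=\max(r,0)$ and $r_-=\max(-r,0)$.

\begin{definition}[Uniform Equilibrium]
A strategy profile is a \emph{uniform $\varepsilon$-equilibrium} if, for all sufficiently large $T$, no unilateral deviation raises a player's expected average payoff over the first $T$ stages by more than $\varepsilon$. It is a \emph{uniform equilibrium} if this holds for every $\varepsilon>0$ and the expected average payoffs converge.
\end{definition}

A game with no uniform $\varepsilon$-equilibrium for some $\varepsilon>0$ also has no uniform equilibrium payoff in the weaker sense that lets the profile depend on $\varepsilon$.

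\paragraph{Product structure.}
For a finite history $h$, let $x_s(h)$ be the product of the probabilities that $\sigma_s$ gives to player $1$'s actions along $h$. Define $y_s(h)$ from $\tau_s$, and $\lambda(h)$ from $\lambda$, in the same way. When player $1$ acts as in state $s$ and player $2$ as in state $t$, the history $h$ has probability
\begin{equation}
\label{eq:product}
x_s(h)\,y_t(h)\,\lambda(h).
\end{equation}
This is the identity that shared private randomness would destroy.

A \emph{plan} of player $1$ is a nonnegative function $x$ on histories such that $x(\emptyset)=1$, the value $x(h,i)$ depends on $i\in I$ only through $i_1$, and $\sum_{i_1}x(h,i)=x(h)$. The plans are exactly the functions that arise as above from behavior strategies. Plans of player $2$ are defined likewise. The next lemma lets a player imitate one strategy while staying within a multiple of another.

\begin{lemma}
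\label{lem:truncate}
For any plans $x,x'$ of the same player and any $N\ge1$, there is a plan $\hat x$ with
\[
\min(x',Nx)\le \hat x\le Nx .
\]
\end{lemma}

\begin{proof}
The bounds hold at the empty history. If they hold at $h$, then, summing over the player's own action,
\[
\sum\min\bigl(x'(h,i),Nx(h,i)\bigr)\le\min\bigl(x'(h),Nx(h)\bigr)\le\hat x(h)\le\sum Nx(h,i).
\]
So the values $\hat x(h,i)$ can be chosen between the required bounds with sum $\hat x(h)$.
\end{proof}

\section{Uniform Equilibria with Shared Randomness}
\label{sec:shared}

In this section only, players $1$ and $2$ may observe a common finite random variable before play. It is independent of the state and hidden from player $0$.

\paragraph{Auxiliary games.}
For $q\in\Delta(K)$, put $u_0^q=\sum_s q_su_0^s$. Let $v_0(q)$, $v_1^s$ and $v_2^s$ be the min--max values of $u_0^q$, $u_1^s$ and $u_2^s$, where the two opponents use independent mixed actions. For a \emph{cell} $e=(s,t)\in K\times K$, consider the auxiliary one-shot game with utilities $(u_0^q,u_1^s,u_2^t)$. Each of its Nash equilibria belongs to
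\[
\mathcal N_e(q):=\bigl\{\gamma\in\Delta(I):\ u_0^q(\gamma)\ge v_0(q),\ u_1^s(\gamma)\ge v_1^s,\ u_2^t(\gamma)\ge v_2^t\bigr\}.
\]
Thus $\mathcal N_e$ has nonempty convex values. It has a closed graph because $v_0$ is continuous.

\begin{lemma}
\label{lem:grid}
There are outcomes $\gamma_e\in\Delta(I)$, beliefs $q_e\in\Delta(K)$, lotteries $\mu_k\in\Delta(K\times K)$ and numbers $\alpha_k,\beta_k$ with the following properties.
\begin{enumerate}
\item If the cell is drawn from $\mu_k$ in state $k$, then $q_e$ is the posterior at every cell $e$ of positive probability. Moreover $u_0^{q_e}(\gamma_e)\ge v_0(q_e)$.
\item If $\mu_k(e)>0$, then $u_1^k(\gamma_e)\ge\alpha_k\ge v_1^k$ and $u_2^k(\gamma_e)\ge\beta_k\ge v_2^k$.
\item For all $k,k'\in K$, some cell $e$ has $u_1^k(\gamma_e)\le\alpha_k$ and $u_2^{k'}(\gamma_e)\le\beta_{k'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given outcomes $\gamma=(\gamma_e)$, define
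\[
\alpha_k:=\max_s\min_t u_1^k(\gamma_{st}),\qquad \beta_k:=\min_s\max_t u_2^k(\gamma_{st}).
\]
Call $e$ \emph{acceptable in state $k$} if $u_1^k(\gamma_e)\ge\alpha_k$ and $u_2^k(\gamma_e)\ge\beta_k$. Such a cell exists: take a row attaining $\alpha_k$, and maximize $u_2^k$ within it.

Map $(\mu,q,\gamma)$ to the set of $(\mu',q',\gamma')$ such that each $\mu'_k$ is supported on cells acceptable in state $k$, each $\gamma'_e$ lies in $\mathcal N_e(q_e)$, and
\[
q'_e(k)\sum_{j\in K}p^0_j\mu_j(e)=p^0_k\mu_k(e)\qquad\text{for all }e,k.
\]
This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point. Property 1 holds there. Row $k$ shows that $\alpha_k\ge v_1^k$, and column $k$ shows that $\beta_k\ge v_2^k$, which gives property 2. For property 3, take a row attaining $\beta_{k'}$ and minimize $u_1^k$ within it.
\end{proof}

\begin{theorem}
\label{thm:shared}
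For every game of Section~\ref{sec:prelim}, there is a finite random variable, observed only by the informed players, with which the game has a uniform equilibrium.
\end{theorem}

The informed players draw a cell together and both announce it. Property 3 deters a false announcement. The verification is in Appendix~\ref{app:shared}.

\section{Non-Existence Without Shared Randomness}
\label{sec:nonexistence}

The equilibrium above uses a state-dependent lottery whose outcome is public and whose coins are secret. We now show that independent randomization cannot always replace it. Our game has two ingredients. \emph{Penalties} make it impossible to leave player $0$ close to his prior, while \emph{base payoffs} make it impossible to move him reliably away from it.

\paragraph{The game.}
Fix integers $n\ge2$ and $m\ge4$, and put $\kappa=1000$. The game $\Gamma(n,m)$ has four equally likely states $K=\{a,b,c,d\}$. Player $1$ chooses $i_1\in\{a,b\}$ and player $2$ chooses $i_2\in\{c,d\}$. Player $0$ chooses a \emph{forecast} $z\in\Delta(K)$ whose coordinates are positive multiples of $1/m$. He receives $u_0^s=-\|z-\delta_s\|_2^2$, where $\delta_s$ is the point mass at $s$.

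For $z$ in the open simplex, put $\psi(r)=\min(1,(2r-3)_+)$ and
\[
\rho=\frac{z_c}{z_b},\qquad
\varphi_a=\min\Bigl(\frac{z_a}{z_b},n\Bigr),\qquad
\varphi_d=\min\Bigl(\frac{z_d}{z_c},n\Bigr),\qquad
\theta=40n\bigl(\psi(1/\rho)-\psi(\rho)\bigr).
\]
The base payoffs are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
s& f_s\ \text{(player 1)}& g_s\ \text{(player 2)}\\\hline
a&(z_c-2z_d)_+&\frac{\kappa}{n}(2-\varphi_a)_+-\frac1n(\varphi_a-2)_+\\
b&\min\bigl((\rho-1)_+,1\bigr)+\frac1n(\varphi_a-2)_+&\varphi_d\min(\rho,2)-\theta\\
c&\varphi_a\min(1/\rho,2)+\theta&\min\bigl((1/\rho-1)_+,1\bigr)+\frac1n(\varphi_d-2)_+\\
d&\frac{\kappa}{n}(2-\varphi_d)_+-\frac1n(\varphi_d-2)_+&(z_b-2z_a)_+
\end{array}
\]
The table is invariant under exchanging the two players together with $a\leftrightarrow d$ and $b\leftrightarrow c$. This is what we mean below by \emph{symmetry}.

The penalties apply in a zone around the prior:
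\[
Z:=\{z\in\Delta(K):\max_s z_s\le2\min_s z_s\},\qquad Z_1:=\{z\in Z:z_c\le z_b\},\qquad Z_2:=Z\setminus Z_1 .
\]
Put $e_s=\one\{z\in Z_1,\ i_1\ne s\}$ for $s\in\{a,b\}$, and $e_s=\one\{z\in Z_2,\ i_2\ne s\}$ for $s\in\{c,d\}$. Then $\sum_se_s=\one\{z\in Z\}$. The utilities of the informed players are
\begin{align*}
u_1^a&=f_a-e_a,& u_1^b&=f_b-e_b,& u_1^c&=f_c,& u_1^d&=f_d+e_c,\\
u_2^a&=g_a+e_b,& u_2^b&=g_b,& u_2^c&=g_c-e_c,& u_2^d&=g_d-e_d.
\end{align*}

Three facts can be read off from these formulas.
\begin{itemize}
\item[(F1)] The functions $f_s$ and $g_s$ are bounded, and they extend continuously to $\{z\in\Delta(K):z_s>0\}$. (For $g_b$ near $z_c=0$, use $0\le\varphi_d\min(\rho,2)\le n\rho$. The case of $f_c$ is symmetric.)
\item[(F2)] The functions $f_a,f_b$ are nonnegative and vanish on $Z_1$. The functions $g_c,g_d$ are nonnegative and vanish on the closure of $Z_2$. Hence in state $s$, the player who has action $s$ can use it to secure a nonnegative payoff at every stage.
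\item[(F3)] For $(s,t)\in\mathcal C:=\{(b,a),(c,b),(d,c)\}$, we have $u_1^s+u_2^t=f_s+g_t\ge0$.
\end{itemize}

\begin{theorem}[Non-existence]
\label{thm:main}
For every sufficiently large $n$ there is an $m_0$ such that, for all $m\ge m_0$, the game $\Gamma(n,m)$ has no uniform $(1/m)$-equilibrium.
\end{theorem}

The proof has three steps. We first reduce equilibria to a list of integral inequalities. We then show that play is almost the same in states $b$ and $c$. Finally we show that it is close in states $a$ and $d$ too, which puts the posterior in the forbidden zone.

\paragraph{Reduction.}
By \eqref{eq:product}, what matters about a history is the pair of vectors $x=(x_s)_{s\in K}$ and $y=(y_s)_{s\in K}$, up to scaling. Let $\Omega=\Delta(K)\times\Delta(K)$. For $(x,y)\in\Omega$, put $p_s=x_sy_s$, and put $q=p/\sum_sp_s$ when the sum is positive. The vector $q$ represents the posterior.

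From now on $f_s,g_s,\rho,\varphi_a,\varphi_d,\theta$ are evaluated at $q$. A product with a vanishing weight is read as zero. By (F1), if $\Phi$ is continuous on $\Omega$ and $|\Phi|\le Cp_s$, then $\Phi f_s$ and $\Phi g_s$ are continuous on $\Omega$. For a measure $\nu$ on $\Omega$, write $\av{\Phi}=\int\Phi\,d\nu$.

\begin{definition}[Admissible Measure]
A finite Borel measure $\nu$ on $\Omega$ is \emph{$n$-admissible} if the following hold for all states $s,s',t,t'$ and all $N\ge2$.
\begin{itemize}
\item[(A1)] $\av{x_sy_t}=1$. In particular, $\nu$ has mass $16$.
\item[(A2)] $\av{\min(x_{s'},Nx_s)\min(y_{t'},Ny_t)}\ge1-N\av{(x_{s'}-Nx_s)_+\,y_t}-N\av{x_s\,(y_{t'}-Ny_t)_+}$.
\item[(A3)] For $X\in\{f_s,1-f_s\}$ and $Y\in\{g_s,1-g_s\}$,
\begin{align*}
\av{\min(x_t,Nx_s)\,y_s\,X_+}&\le\av{p_sX}+N\av{p_sX_-},\\
\av{x_s\min(y_t,Ny_s)\,Y_+}&\le\av{p_sY}+N\av{p_sY_-}.
\end{align*}
\item[(A4)] If $(s,t)\in\mathcal C$, then $\av{x_ty_s(f_s+g_t)\one\{p_sp_t>0\}}\le\av{p_sf_s}+\av{p_tg_t}$.
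\item[(A5)] The open set on which $\sum_sp_s>0$ and $\max_sq_s<2\min_sq_s$ has measure zero.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) express the product structure. Condition (A3) says that a player is indifferent among the actions she uses. Condition (A4) is joint rationality, and (A5) records the effect of the penalties. The list is invariant under our symmetry, with $x\leftrightarrow y$.

\begin{lemma}
\label{lem:reduction}
Fix $n$. If $\Gamma(n,m)$ has a uniform $(1/m)$-equilibrium for infinitely many $m$, then an $n$-admissible measure exists.
\end{lemma}

The proof is in Appendix~\ref{app:reduction}.

\paragraph{The discrepancy inequality.}
The first terms of $f_b$ and $g_c$ measure the positive and negative parts of $p_c-p_b$. Player $1$ in state $b$ can imitate her behavior in state $c$, and player $2$ in state $c$ can imitate his behavior in state $b$. The next lemma adds up the resulting inequalities.

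\begin{lemma}
\label{lem:discrepancy}
Every $n$-admissible measure satisfies
\begin{gather}
\av{|p_b-x_by_c|},\ \av{|p_c-x_by_c|}\le\frac{24}{n},\qquad \av{(p_b+p_c)|\theta|}\le\frac{160}{n},\label{eq:close}\\
\kappa\av{x_ay_b(2-\varphi_a)_+\one\{p_ap_b>0\}}+\av{p_a(\varphi_a-2)_+}\le25+\kappa\av{p_a(2-\varphi_a)_+},\label{eq:leaf}
\end{gather}
as well as the inequality symmetric to \eqref{eq:leaf}.
\end{lemma}

\begin{proof}
Let $D=\{p_b>0,\ p_c>0,\ 1/2\le\rho\le2\}$ and $D'=\{p_b+p_c>0\}\setminus D$. We have
\begin{align*}
\av{x_cy_bf_b\one_D}&\le\av{p_bf_b},&
\av{(x_cy_b+x_by_c)\one_D}&\le\av{p_b+p_c},\\
\av{x_cy_bg_c\one_D}&\le\av{p_cg_c},&
\tfrac1n\av{x_by_c(f_c+g_b)\one_D}&\le\tfrac1n\av{p_cf_c+p_bg_b}.
\end{align*}
The two on the left follow from (A3) as $N\to\infty$, because $f_b,g_c\ge0$. The two on the right follow from (A1) and (A4). Adding all four gives $\av{\Psi}\le0$, where $\Psi$ is the sum of the left integrands minus the sum of the right integrands. We bound $\Psi$ from below pointwise.

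On $D$, put $\mu=x_by_c$, $u=x_c/x_b$, $v=y_b/y_c$ and $w=\max(u,v)$. Then $p_c=u\mu$, $p_b=v\mu$, $x_cy_b=uv\mu$ and $\rho=u/v$. Hence
\[
\frac{\Psi}{\mu}=v(u-1)f_b+u(v-1)g_c+(u-1)(v-1)+\frac{(1-u)f_c+(1-v)g_b}{n}.
\]
The key identity is
\[
(u-1)(u-v)_++(v-1)(v-u)_++(u-1)(v-1)=(w-1)^2 .
\]
Substitute the base payoffs, and write each $\varphi$ as $(\varphi-2)_++\min(\varphi,2)$. This gives
\begin{align*}
\frac{\Psi}{\mu}=(w-1)^2+\frac1n\Bigl[&(u-1)^2\tfrac vu(\varphi_a-2)_++(v-1)^2\tfrac uv(\varphi_d-2)_+\\
&+(1-u)\tfrac vu\min(\varphi_a,2)+(1-v)\tfrac uv\min(\varphi_d,2)+(v-u)\theta\Bigr].
\end{align*}
The first two terms in the bracket are nonnegative. Each of the next two is at least $-4|w-1|$. If $\theta\ne0$, then $\theta$ has the sign of $v-u$, and $|v-u|\ge(u+v)/5$. Since $\frac8n|w-1|\le\frac12(w-1)^2+\frac{32}{n^2}$, we obtain
\[
\Psi\ge\mu\Bigl(\frac{(w-1)^2}{2}-\frac{32}{n^2}\Bigr)+\frac{(p_b+p_c)|\theta|}{5n}\qquad\text{on }D.
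\]

On $D'$ we have $|\theta|=40n$ and $(p_b-p_c)\theta\ge(p_b+p_c)|\theta|/3$. Also $f_b,g_c\le2$, $g_b\le2n-\theta$ and $f_c\le2n+\theta$. Therefore
\[
\Psi\ge\Bigl(\frac{40}{3}-5\Bigr)(p_b+p_c)\ge8(p_b+p_c)=\frac{(p_b+p_c)|\theta|}{5n}\qquad\text{on }D'.
\]
Elsewhere $\Psi=0$. Integrating, and using $\av{x_by_c}=1$, gives
\[
\av{\mu(w-1)^2\one_D}\le\frac{64}{n^2},\qquad
\av{(p_b+p_c)|\theta|}\le\frac{160}{n},\qquad
\av{(p_b+p_c)\one_{D'}}\le\frac{4}{n^2}.
\]
By Cauchy--Schwarz, $\av{(p_s-x_by_c)_+}\le8/n+4/n^2\le12/n$ for $s\in\{b,c\}$. Both $p_s$ and $x_by_c$ integrate to one, so \eqref{eq:close} follows.

In particular, $\av{(p_c-p_b)_+}=\frac12\av{|p_c-p_b|}\le24/n$. Since $p_b\varphi_a\le p_a$,
\[
\av{p_bf_b}\le\av{(p_c-p_b)_+}+\frac{\av{p_a}}{n}\le\frac{25}{n}.
\]
Now apply (A4) to the pair $(b,a)$, use $f_b+g_a\ge\frac\kappa n(2-\varphi_a)_+$, and multiply by $n$. This gives \eqref{eq:leaf}.
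\end{proof}

\paragraph{The remaining two states.}
As $n$ grows, states $b$ and $c$ merge. We show that states $a$ and $d$ are then forced to stay close to them.

\begin{lemma}
\label{lem:limit}
For all sufficiently large $n$, no $n$-admissible measure exists.
\end{lemma}

\begin{proof}
Suppose that $n$-admissible measures $\nu_n$ exist for infinitely many $n$. Passing to a subsequence, they converge weakly to a measure $\nu$. Conditions (A1), (A2) and (A5) pass to the limit. Below, brackets refer to $\nu$ unless they carry the subscript $n$, and identities hold $\nu$-almost everywhere.

By \eqref{eq:close}, $p_b=p_c=x_by_c$. Call this function $\bar p$. On $\{\bar p>0\}$ we have $x_b=x_c$ and $y_b=y_c$. Put $\bar x=x_c$ and $\bar y=y_b$. The functions $\bar x\bar y$ and $\bar p$ agree on $\{\bar p>0\}$ and both integrate to one, so $\bar p=\bar x\bar y$. Let $\E$ denote expectation under the probability measure $\bar p\,d\nu$, and put
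\[
\pi_a=p_a/\bar p,\qquad \pi_d=p_d/\bar p .
\]

\medskip\noindent\emph{Step 1: finite second moments.}
By \eqref{eq:leaf}, $\av{p_a\min(q_a/q_b,M)}_n\le27+2\kappa$ whenever $n\ge M$. The integrand is continuous. Let $n\to\infty$, and then $M\to\infty$. We find that $p_a=0$ on $\{\bar p=0\}$, and that
\begin{equation}
\label{eq:moments}
\E\pi_a=1,\qquad \E\pi_a^2<\infty .
\end{equation}
By symmetry, the same holds for $d$.

\medskip\noindent\emph{Step 2: player $1$ does not distinguish state $a$ along its play.}
Apply (A3) with $s=c$, $t=a$ and $X=f_c$. We have $X_+\ge\varphi_a\min(1/\rho,2)-|\theta|$ and $X_-\le|\theta|$. We also have $p_c\varphi_a\min(1/\rho,2)\le p_a$. By \eqref{eq:close}, for $n\ge M$,
\[
\av{\min(x_a,Nx_c)\,y_c\,\min(q_a/q_b,M)\min(1/\rho,2)}_n\le1+\frac{160(2N+1)}{n}.
\]
The integrand is continuous. Let $n\to\infty$, and then $M,N\to\infty$. With $\xi=x_a/\bar x$ on $\{p_a>0\}$, the result is $\av{p_a\xi}\le1$. On the other hand, (A1) gives
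\[
\av{p_a/\xi}=\av{\bar xy_a\one\{p_a>0\}}\le1 .
\]
Since $\xi+1/\xi\ge2$ and $\av{p_a}=1$, we must have $\xi=1$ on $\{p_a>0\}$. Then $\bar xy_a$ already has integral one over that set, so it vanishes elsewhere. Together with the symmetric argument, this proves
\begin{equation}
\label{eq:sides}
p_a=\bar x\,y_a,\qquad p_d=x_d\,\bar y .
\end{equation}
Thus $\pi_a=y_a/\bar y$ and $\pi_d=x_d/\bar x$ on $\{\bar p>0\}$.

\medskip\noindent\emph{Step 3: states $a$ and $d$ overlap.}
Apply (A2) with $(s,s',t,t')=(c,d,b,a)$. By \eqref{eq:sides}, it reads
\[
\E\bigl[\min(\pi_d,N)\min(\pi_a,N)\bigr]\ge1-N\,\E(\pi_d-N)_+-N\,\E(\pi_a-N)_+ .
\]
We have $N(\pi-N)_+\le\pi^2\one\{\pi>N\}$, so by \eqref{eq:moments} both error terms vanish as $N\to\infty$. Hence $\E[\pi_a\pi_d]\ge1$. But $x_dy_a=\bar p\,\pi_a\pi_d$ on $\{\bar p>0\}$, and $\av{x_dy_a}=1$. Therefore
\begin{equation}
\label{eq:overlap}
\E[\pi_a\pi_d]=1,\qquad x_dy_a=0\ \text{ on }\{\bar p=0\}.
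\end{equation}

\medskip\noindent\emph{Step 4: neither state is ever excluded.}
Apply (A3) with $s=a$, $t=d$ and $X=1-f_a\in[0,1]$. This function does not depend on $n$, so the inequality passes to $\nu$. Letting $N\to\infty$ gives
\[
\E[\pi_a\pi_d(1-f_a)]\le\E[\pi_a(1-f_a)].
\]
By \eqref{eq:moments} and \eqref{eq:overlap}, this says that $\E[\pi_a(1-\pi_d)f_a]\le0$. Now $f_a\ge0$, and $f_a>0$ exactly when $\pi_d<1/2$. So $\pi_d\ge1/2$ wherever $\pi_a>0$. By symmetry, $\pi_a\ge1/2$ wherever $\pi_d>0$.

Next apply (A2) with $(s,s',t,t')=(d,c,a,b)$ and $N=2$. By \eqref{eq:sides} and \eqref{eq:overlap}, its error terms are
\[
2\,\E(\pi_a-2\pi_a\pi_d)_+\qquad\text{and}\qquad 2\,\E(\pi_d-2\pi_a\pi_d)_+ ,
\]
and we have just shown that both are zero. Hence $\E[\min(1,2\pi_d)\min(1,2\pi_a)]\ge1$. It follows that $\pi_a,\pi_d\ge1/2$ almost surely.

\medskip\noindent\emph{Step 5: the posterior enters the zone.}
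Drop the second term of \eqref{eq:leaf} and let $n\to\infty$. The function $(2-\varphi_a)_+=(2-q_a/q_b)_+$ does not depend on $n$. The left integrand is lower semicontinuous and the right one is continuous, so the inequality survives. On $\{\bar p>0\}$ we have $p_a>0$ by Step 4, and hence $x_ay_b=\bar p$ by Step 2. We obtain
\[
\E\bigl[(1-\pi_a)(2-\pi_a)_+\bigr]\le\frac{25}{\kappa}=\frac1{40}.
\]
Subtracting $\E[1-\pi_a]=0$ gives
\[
\E\bigl[(\pi_a-1)\min(\pi_a-1,1)\bigr]\le\frac1{40}.
\]
The integrand is nonnegative, and it is at least $1/16$ when $|\pi_a-1|\ge1/4$. That event therefore has probability at most $2/5$. The same holds for $\pi_d$. So with probability at least $1/5$, both ratios lie in $(3/4,5/4)$. In that case $\max_sq_s<\frac53\min_sq_s$, which contradicts (A5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n$ large enough for Lemma~\ref{lem:limit}. By Lemma~\ref{lem:reduction}, $\Gamma(n,m)$ has a uniform $(1/m)$-equilibrium for only finitely many $m$.
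\end{proof}

\paragraph{Public signals and messages.}
The proof is unchanged if a finite public signal, independent of the state, is drawn at each stage. Its probabilities are absorbed into the factor $\lambda(h)$ in \eqref{eq:product}. The proof is also unchanged if each action carries a public message from a finite set. By Theorem~\ref{thm:shared}, the privacy of the shared randomness is therefore essential.

\section{Characterization by the Number of Players}

We now allow any number of informed players, each with at least two actions, together with one uninformed player. States and actions remain finite, and actions remain public.

\begin{corollary}
\label{cor:count}
Let $L\ge2$. Every $L$-player repeated game with lack of information on one side has a uniform equilibrium if and only if $L\ne3$.
\end{corollary}

\begin{proof}
The case $L=2$ is the theorem of~\cite{SST}. The case $L=3$ is Theorem~\ref{thm:main}. For $L\ge4$ we recall the standard argument. The informed players spell out the state with their actions during finitely many stages. Everyone then repeats a fixed Nash equilibrium of the one-shot game in the state named by the majority. No single player can change the majority, so a deviation gains $O(1/T)$ over $T$ stages.
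\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~J. Aumann and M.~Maschler, with the collaboration of R.~E. Stearns. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{Journal of Computer and System Sciences}, 68, 2004.

\bibitem{BS} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{Journal of Machine Learning Research}, 16, 2015.

\bibitem{Blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6, 1956.

\bibitem{CFLW} N.~Collina, E.~J. Fullerton, J.~Liu, and S.~M. Weinberg. Non-manipulability and approachability beyond two-player games. arXiv:2611.33562, 2026.

\bibitem{Forges} F.~Forges. Correlated equilibria in a class of repeated games with incomplete information. \emph{International Journal of Game Theory}, 14, 1985.

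\bibitem{Gurvich} V.~A. Gurvich. The solvability of positional games in pure strategies. \emph{USSR Computational Mathematics and Mathematical Physics}, 15, 1975.

\bibitem{Hart} S.~Hart. Nonzero-sum two-person repeated games with incomplete information. \emph{Mathematics of Operations Research}, 10, 1985.

\bibitem{HL} J.~H\"orner and S.~Lovo. Belief-free equilibria in games with incomplete information. \emph{Econometrica}, 77, 2009.

\bibitem{HLT} J.~H\"orner, S.~Lovo, and T.~Tomala. Belief-free equilibria in games with incomplete information: Characterization and existence. \emph{Journal of Economic Theory}, 146, 2011.

\bibitem{Koren} G.~Koren. Two-person repeated games where players know their own payoffs. Working paper, 1992.

\bibitem{Renault01} J.~Renault. 3-player repeated games with lack of information on one side. \emph{International Journal of Game Theory}, 30:221--246, 2001.

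\bibitem{Renault18} J.~Renault. Repeated games with incomplete information. In \emph{Encyclopedia of Complexity and Systems Science}. Springer, 2009; revised 2018.

\bibitem{SST} R.~S. Simon, S.~Spie\.z, and H.~Toru\'nczyk. The existence of equilibria in certain games, separation for families of convex functions and a theorem of Borsuk--Ulam type. \emph{Israel Journal of Mathematics}, 92, 1995.

\bibitem{Sorin} S.~Sorin. Some results on the existence of Nash equilibria for non-zero sum games with incomplete information. \emph{International Journal of Game Theory}, 12, 1983.

\bibitem{vS} B.~von Stengel. Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 14, 1996.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{AI Disclosure}

An AI system developed the results of this paper and wrote the text. The proofs have not been checked by a human referee or by a proof assistant.

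\subsection{Proof of Theorem~\ref{thm:shared}}
\label{app:shared}

\begin{proof}
Take the objects of Lemma~\ref{lem:grid}. The shared variable is $(\omega_k)_{k\in K}$, with independent components $\omega_k\sim\mu_k$. For each cell $e$, fix a sequence of pure action profiles whose empirical frequencies converge to $\gamma_e$. Announcements are spelled out with actions in blocks of fixed length, and every string of actions is read as some announcement.

In state $k$, both informed players announce $\omega_k$. If the two announcements name the same cell $e$, all players follow the sequence for $e$. Otherwise each informed player announces the state. If player $2$ names $k$ and player $1$ names $k'$, all players follow the sequence for the cell that property 3 assigns to $(k,k')$.

The first unilateral departure from a sequence is punished forever. If an informed player departs, the other announces the state, and then he and player $0$ repeat actions that hold her to her min--max value in that state. If player $0$ departs from the sequence for $e$, the informed players repeat mixed actions attaining $v_0(q_e)$, whatever the state.

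Consider player $1$ in state $k$, with $\omega_k=e$. Conforming yields $u_1^k(\gamma_e)\ge\alpha_k$ in the long run. If she announces another cell, player $2$ names the true state, and the resulting sequence yields at most $\alpha_k$. After departing from either sequence, she gets at most $v_1^k\le\alpha_k$ per stage in expectation. The argument for player $2$ is the same.

Player $0$ learns only $e$, even if he deviates, so his belief remains $q_e$. Conforming yields $u_0^{q_e}(\gamma_e)\ge v_0(q_e)$, and after a departure he gets at most $v_0(q_e)$ per stage in expectation.

Announcements take a bounded number of stages. Every partial sum of payoffs along a sequence, up to stage $T$, differs by $o(T)$ from its value at the limiting frequencies. So the average gain from a deviation is $o(1)$, uniformly over deviations. The average payoffs converge as well.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}
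\label{app:reduction}

\begin{proof}
Fix $n$, and let $m\to\infty$ along values for which $\Gamma(n,m)$ has a uniform $(1/m)$-equilibrium. All $o(1)$ terms refer to this limit. Payoffs are bounded independently of $m$.

Let $\Pp_s$ be the law of play in state $s$, and let $\Pp$ be the unconditional law. Write $\E_s$ and $\E$ for the corresponding expectations. Let $q^{(\ell)}$ be the posterior after $\ell$ stages. This bounded martingale converges to a limit $q^\infty$, and on plays we have $d\Pp_s/d\Pp=4q^\infty_s\le4$.

Choose $\ell$ with $\E\|q^\infty-q^{(\ell)}\|_2^2\le1/m$. Then choose $T\ge m\ell$, with $T>\ell$, so large that the equilibrium condition holds at horizon $T$. Below, $h$ is a history of length $\ell$, $q=q(h)$ is its posterior, and $\Ave$ denotes the average over stages $r=\ell+1,\dots,T$. No deviation raises a player's expected average payoff over these stages by more than $o(1)$. For an informed player this holds in each state separately, because each state has probability $1/4$.

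\medskip\noindent\textbf{Forecasts track the posterior.}
Let $k$ denote the random state. For any forecast $z$ determined by the play,
\[
\E\|z-\delta_k\|_2^2=\E\|z-q^\infty\|_2^2+\E\|q^\infty-\delta_k\|_2^2 .
\]
Player $0$ can conform for $\ell$ stages and then repeat the available forecast nearest to $q$. His payoff from this depends only on $h$ and the state. Hence the equilibrium forecasts $z^{(r)}$ satisfy
\begin{equation}
\label{eq:track}
\Ave\E\|z^{(r)}-q^\infty\|_2^2=o(1),\qquad \Ave\E\|z^{(r)}-q\|_2^2=o(1).
\end{equation}
For $\eta>0$ we have $\Pp_s(q_s<\eta)\le4\eta$. By (F1), $f_s$ and $g_s$ are uniformly continuous on $\{z_s\ge\eta/2\}$. Since $\eta$ is arbitrary,
\begin{equation}
\label{eq:base}
\Ave\E_s\Bigl[|f_s(z^{(r)})-f_s(q)|+|g_s(z^{(r)})-g_s(q)|\Bigr]=o(1).
\end{equation}

\medskip\noindent\textbf{The zone is avoided.}
Let $s\in\{a,b\}$, and let $H$ be the event that $q$ is within distance $\eta$ of $Z_1$. In state $s$, player $1$ can switch to action $s$ forever after the histories in $H$. By (F2) this gives her a nonnegative payoff there, so
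\[
\Ave\E_s\bigl[\one_H\,(f_s(z^{(r)})-e_s)\bigr]\ge-o(1).
\]
On $H$, the value $f_s(q)$ tends to zero with $\eta$, uniformly. Off $H$, a nonzero $e_s$ requires $\|z^{(r)}-q\|_2>\eta$. Using \eqref{eq:track} and \eqref{eq:base}, and then letting $\eta\to0$, we get $\Ave\E_se_s=o(1)$. The same argument for player $2$ covers $s\in\{c,d\}$.

Every point of $Z$ has all coordinates at least $1/7$. Since $d\Pp_s/d\Pp=4q_s^\infty$,
\[
\E e_s\le\tfrac72\,\E_se_s+\Pp\bigl(\|z^{(r)}-q^\infty\|_2>\tfrac1{14}\bigr).
\]
Summing over $s$ gives
\begin{equation}
\label{eq:zone}
\Ave\Pp(z^{(r)}\in Z)=o(1).
\end{equation}
For $\Pp_s(h)>0$, define the continuation payoffs $F_s(h)=\E_s[\Ave u_1^s\mid h]$ and $G_s(h)=\E_s[\Ave u_2^s\mid h]$. By \eqref{eq:base} and \eqref{eq:zone},
\begin{equation}
\label{eq:continuation}
\sum_h\Pp_s(h)\Bigl(|F_s(h)-f_s(q(h))|+|G_s(h)-g_s(q(h))|\Bigr)=o(1).
\end{equation}

\medskip\noindent\textbf{The measure.}
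For each $h$ with $x(h)\ne0$ and $y(h)\ne0$, place mass $\lambda(h)\|x(h)\|_1\|y(h)\|_1$ at the point of $\Omega$ obtained by normalizing $x(h)$ and $y(h)$. Call the resulting measure $\nu^m$. If $\Phi$ is positively homogeneous of degree one in each of $x$ and $y$, then
\[
\int\Phi\,d\nu^m=\sum_h\lambda(h)\,\Phi(x(h),y(h)).
\]
At the point representing a history of positive probability, the vector $q$ of Section~\ref{sec:nonexistence} is the posterior $q(h)$. By \eqref{eq:product}, $\nu^m$ satisfies (A1). Let $\nu$ be a weak subsequential limit. Then $\nu$ satisfies (A1), and we check the other four conditions.

\medskip\noindent\textbf{Condition (A2).}
Put $x^*=\min(x_{s'},Nx_s)$ and $y^*=\min(y_{t'},Ny_t)$. Lemma~\ref{lem:truncate} gives plans with $x^*\le\hat x\le Nx_s$ and $y^*\le\hat y\le Ny_t$. Summing over $h$,
\[
1=\sum\lambda\hat x\hat y\le\sum\lambda x^*y^*+N\sum\lambda(\hat x-x^*)y_t+N\sum\lambda x_s(\hat y-y^*).
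\]
Since $\hat x$ and $x_{s'}$ are both plans,
\[
\sum\lambda(\hat x-x^*)y_t=1-\sum\lambda x^*y_t=\sum\lambda(x_{s'}-Nx_s)_+\,y_t .
\]
The last term is treated in the same way. So (A2) holds for $\nu^m$, and it passes to $\nu$ by continuity.

\medskip\noindent\textbf{Condition (A3).}
Take a plan with $\min(x_t,Nx_s)\le\hat x\le Nx_s$. Then $\tilde x=(Nx_s-\hat x)/(N-1)$ is also a plan. In state $s$, player $1$ can follow either plan for $\ell$ stages and then resume $\sigma_s$. Neither deviation gains more than $o(1)$, and $x_s=\frac1N\hat x+\frac{N-1}{N}\tilde x$. Hence neither loses more than $o(1)$, so
\[
\sum\lambda\hat xy_sF_s=\sum\lambda x_sy_sF_s+o(1).
\]
Because $\hat x\le Nx_s$, \eqref{eq:continuation} lets us replace $F_s$ by $f_s$. The same equality then holds for $1-f_s$. For either choice of $X$,
\[
\hat xy_sX\ge\min(x_t,Nx_s)\,y_sX_+-Nx_sy_sX_- .
\]
This proves the first inequality of (A3) for $\nu^m$, up to $o(1)$. Its integrands are continuous, so it holds for $\nu$. The second inequality is proved in the same way.

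\medskip\noindent\textbf{Condition (A4).}
Fix $(s,t)\in\mathcal C$ and $\eta>0$. Let $U=\{p_s>\eta,\ p_t>\eta\}\subset\Omega$, and consider two deviations.
\begin{itemize}
\item In state $s$, player $1$ follows $\sigma_t$ for $\ell$ stages. She continues with $\sigma_s$ if the history is represented by a point of $U$, and with $\sigma_t$ otherwise.
\item In state $t$, player $2$ follows $\tau_s$ for $\ell$ stages. He continues with $\tau_t$ if the history is represented by a point of $U$, and with $\tau_s$ otherwise.
\end{itemize}
Under either deviation, $h$ has law $x_ty_s\lambda$. On $U$, the two deviators receive $F_s(h)$ and $G_t(h)$. Off $U$, both deviations generate the same continuation $(\sigma_t,\tau_s,\lambda)$, so the two payoffs have nonnegative sum by (F3).

On $U$ we have $x_ty_s\le\min(p_s,p_t)/\eta$, so \eqref{eq:continuation} applies. Adding the two equilibrium conditions gives
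\[
\int_U x_ty_s(f_s+g_t)\,d\nu^m\le\int(p_sf_s+p_tg_t)\,d\nu^m+o(1).
\]
The set $U$ is open, and the left integrand is continuous and nonnegative on it. So the inequality holds for $\nu$ with no error term. Letting $\eta\to0$ gives (A4).

\medskip\noindent\textbf{Condition (A5).}
Let $\chi(q)$ be the minimum of $1$ and the distance from $q$ to $\Delta(K)\setminus Z$. Then
\[
\chi(q)\le\|q-z^{(r)}\|_2+\one\{z^{(r)}\in Z\},
\]
so $\E\chi(q)=o(1)$ by \eqref{eq:track} and \eqref{eq:zone}. The continuous function $\chi(q)\sum_sp_s$ has integral $4\,\E\chi(q)$ under $\nu^m$, and hence integral zero under $\nu$. It is nonnegative, and it is positive on the set in (A5). That set is therefore null.
\end{proof}

\end{document}
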